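\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\OS}{\mathcal O_\Sigma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Car}{\mathsf C}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\alg}{\mathrm{alg}}
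\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sExt}{\underline{\mathrm{Ext}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}

\title{Poitou--Tate duality for complexes of commutative algebraic groups over a global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Demarche and Harari attached a Poitou--Tate exact sequence to a two-term complex of tori over a global function field. We extend it to bounded complexes of any length, made of commutative algebraic groups, lattices and Cartier duals of affine groups, over any global field or ring of $\Sigma$-integers. The defect of the duality is computed unconditionally. It vanishes if and only if the abelian varieties occurring in the cohomology of the complex have finite Tate--Shafarevich groups. In positive characteristic we also prove a version in Weil cohomology, in which no completion appears.

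\paragraph{AMS codes:} 11E72, 11G10, 14F20, 14L15

\section{Introduction}

Local-global questions for an algebraic group $G$ over a global field $K$, such as the Hasse principle for torsors or strong approximation, are often handled in two steps. One replaces $G$ by a complex $C$ of commutative groups, and one compares the global and adelic hypercohomology of $C$ by a Poitou--Tate sequence. For reductive $G$ the complex has two terms and both are tori. The sequence is then due to Demarche \cite{De} over number fields, and to Demarche and Harari (\cite{DH2}, Theorem 5.10) over function fields.

For other coefficients, the published results concern one group, or one $1$-motive, at a time. \v{C}esnavi\v{c}ius \cite{Ce} treats finite group schemes, and Rosengarten \cite{Ro} an affine commutative algebraic group and its Cartier dual. Deligne $1$-motives are treated by Harari and Szamuely \cite{HS} and by Gonz\'alez-Avil\'es and Tan \cite{GA1,GT}; the full sequence for them assumes that a Tate--Shafarevich group is finite. Gonz\'alez-Avil\'es \cite{GA2} proved local duality theorems for commutative algebraic groups that need not be affine. With non reductive groups in view, he raised the problem of constructing Poitou--Tate sequences for arbitrary two-term complexes of affine commutative groups over function fields (\cite{GA3}, \S 2.2.1).

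This paper treats all these coefficients together, in complexes of any length. Let $\Sigma$ be a non empty set of places of $K$ containing the archimedean ones, and let $\OS$ be the ring of elements of $K$ that are integral outside $\Sigma$. Our objects are the \emph{admissible complexes} of Definition \ref{adm}. When $\OS=K$ is a function field, they include every bounded complex whose terms have the form $G\times L^D$. Here $G$ is any commutative group scheme locally of finite type with finitely generated geometric component group, and $L^D$ is the Cartier dual of any affine commutative algebraic group. No smoothness is required. The same is true over a number field, once vector groups have been discarded (Remark \ref{vector}).

An admissible complex $C$ has a dual $\widehat C$, which is the usual one for a complex of tori or a $1$-motive. The abelian parts of its terms form a complex of abelian varieties up to isogeny, whose cohomology objects we denote by $A_j(C)$. Write $\PP^i(C)$ for the adelic hypercohomology at the places of $\Sigma$. The groups $H^i_\wedge(\OS,C)$ and $\PP^i_\wedge(C)$ are obtained by completing the group of sections of each term of $C$ before taking hypercohomology (section \ref{PT}). For an abelian group $B$, put $B^*=\Hom(B,\Q/\Z)$ and $B_\wedge=\varprojlim_n B/n$. Our first result is Theorem \ref{ptI}.

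\begin{main}\label{A}
Let $C$ be an admissible complex, and put $A_j=A_j(C)$. If the groups $\Sha(A_j)$ are finite, in particular if no abelian variety occurs in $C$, there is a functorial long exact sequence
\[
\cdots\to H^i_\wedge(\OS,C)\to \PP^i_\wedge(C)\to H^{1-i}(\OS,\widehat C)^*\to H^{i+1}_\wedge(\OS,C)\to\cdots .
\]
Without any hypothesis, the cone of the duality map underlying this sequence has $i$-th cohomology group
\[
\Hom(\Q,\Sha(A_{i+1}))\ \oplus\ \big(\Sha(A_i^t)^*\otimes\Q\big).
\]
This cone is acyclic if and only if all the groups $\Sha(A_j)$ are finite.
\end{main}

For two-term complexes of affine groups the completions can be taken after cohomology (Theorem \ref{ptIbis}). This provides the sequence asked for in \cite{GA3}. For tori it gives back the sequence of \cite{DH2}.

\begin{main}\label{B}
Let $K$ be a global function field. Let $C=[G_1\to G_2]$ be a complex of affine commutative algebraic $K$-groups in degrees $-1$ and $0$, so that $\widehat C=[G_2^D\to G_1^D]$. There is an exact sequence
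{\small
\[
\begin{CD}
0 @>>> H^{-1}(K,C)_\wedge @>>> [\prod'_v H^{-1}(K_v,C)]_\wedge @>>> H^2(K,\widehat C)^*\\
@. @. @. @VVV\\
@. H^1(K,\widehat C)^* @<<< [\prod'_v H^0(K_v,C)]_\wedge @<<< H^0(K,C)_\wedge\\
@. @VVV @. @.\\
@. H^1(K,C) @>>> \prod'_v H^1(K_v,C) @>>> H^0(K,\widehat C)^*\\
@. @. @. @VVV\\
0 @<<< H^{-1}(K,\widehat C)^* @<<< \bigoplus_v H^2(K_v,C) @<<< H^2(K,C).
\end{CD}
\]}
\end{main}

The completions cannot simply be dropped, even for $C=\Gm$, because the reciprocity map of a function field is not surjective. They do disappear if the Galois group of the constant field is replaced by its Weil group (Theorem \ref{ptII}).

\begin{main}\label{C}
Let $K$ be a global function field and $C$ an admissible complex. Let $P_W(C)$ be the complex computing its adelic Weil cohomology. Cup-product gives an exact triangle
\[
R\Gamma_W(\OS,C)\to P_W(C)\to \RHom\big(R\Gamma_W(\OS,\widehat C),\Z\big)\to R\Gamma_W(\OS,C)[1]
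\]
if and only if all the groups $\Sha(A_j(C))$ are finite.
\end{main}

We do not prove the finiteness of Tate--Shafarevich groups. Theorems \ref{A} and \ref{C} show that this conjecture is equivalent to duality for all admissible complexes.

The use of the Weil group to obtain dualities with values in $\Z$ goes back to Lichtenbaum \cite{Li}. It was developed for N\'eron models on a complete curve by Suzuki and Geisser \cite{Su,GS1,GS2}. Artusa \cite{Ar} removed the completions from the duality for $1$-motives over a $p$-adic field by means of the Weil group. For Poitou--Tate duality with a refinement of the Weil group of a number field, see Clausen \cite{Cl}.

As in \cite{DH2}, the starting point is Artin--Mazur--Milne duality \cite{DH1}. Together with Serre duality, it shows that the cone of our duality map has $\Q$-vector spaces as cohomology groups. Such a complex can be computed either modulo torsion groups or modulo complete groups. For Theorem \ref{A}, the first computation bounds it from above and the second from below. We never need a topology on the hypercohomology of a complex.

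Section \ref{adelic} sets up adelic hypercohomology and the duality map. Section \ref{coh} studies admissible sheaves and computes the cohomology of $\Ga^D$ in all degrees. Section \ref{dual} proves duality up to $\Q$-vector spaces. Theorems \ref{A} and \ref{B} are proved in section \ref{PT}, and Theorem \ref{C} in section \ref{weil}.

\section{Adelic hypercohomology}\label{adelic}

Let $K$ be a global field of characteristic $p\ge0$. Let $X$ be the spectrum of its ring of integers if $p=0$, and the smooth projective curve with function field $K$ if $p>0$. We write $K_v$ and $\OO_v$ for the completions at $v$. The letters $U,V$ denote non empty affine open subsets of $X$ containing every closed point outside $\Sigma$, so that $\OS=\varinjlim_U\OO(U)$. The condition $v\notin U$ includes the archimedean places.

Sheaves are abelian sheaves on the big fppf site of some $U$, which we shrink when convenient. Group schemes are commutative, and complexes of sheaves are bounded. We put $\cF^D=\sHom(\cF,\Gm)$. \emph{An additive functor from sheaves to complexes is always extended to complexes of sheaves by taking total complexes.}

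Following \cite{DH2}, \S4, we use Godement resolutions. For a $U$-scheme $Y$, let $\Gamma(Y,\cF)$ be the \emph{complex} of sections over $Y$ of the Godement resolution of $\cF$. It represents $R\Gamma(Y,\cF)$, is exact in $\cF$ and contravariant in $Y$, and carries functorial cup-products. For archimedean $v$ we replace $\Gamma(K_v,\cF)$ by the cone of the norm map
\[
L_\bullet\otimes_{\Z[\mathfrak g]}\Gamma(\mathbf C,\cF)\to\Gamma(K_v,\cF),
\]
where $\mathfrak g=\mathrm{Gal}(\mathbf C/K_v)$ and $L_\bullet$ is a free resolution of the $\mathfrak g$-module $\Z$. This cone computes Tate cohomology, and it can still be multiplied by sections over $U$. Put
\begin{align*}
P_U(\cF)&=\prod_{v\notin U}\Gamma(K_v,\cF)\times\prod_{v\in U\cap\Sigma}\Gamma(\OO_v,\cF),\\
Q_U(\cF)&=\Cone\big(\Gamma(U,\cF)\to P_U(\cF)\big).
\end{align*}
Let $R(\cF)$, $P(\cF)$, $Q(\cF)$ be the direct limits over $U$ of $\Gamma(U,\cF)$, $P_U(\cF)$, $Q_U(\cF)$. The complexes we use have cohomology sheaves locally of finite presentation, so $R$ computes their hypercohomology over $\OS$. We set
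\[
\PP^i(C)=H^i(P(C))=\varinjlim_U\Big(\prod_{v\notin U}H^i(K_v,C)\times\prod_{v\in U\cap\Sigma}H^i(\OO_v,C)\Big).
\]
This is the usual restricted product whenever $H^i(\OO_v,C)\to H^i(K_v,C)$ is injective for almost all $v$.

Embed $\Gm$ in an injective sheaf $I$ on $X$, and let $J=[I\to I/\Gm]$, in degrees $0$ and $1$. For a complex $C$, put
\[
D(C)=\sHom^\bullet(C,J),\qquad \widehat C=D(C)[1].
\]
For a single sheaf, $D(G)=\tau_{\le1}R\sHom(G,\Gm)$. Thus $D(G)\simeq G^D$ if $\sExt^1(G,\Gm)=0$, and $D(A)\simeq A^t[-1]$ for an abelian scheme $A$, by the Barsotti--Weil formula.

Forgetting the factors $\Gamma(\OO_v,\cF)$ maps $Q_U(\cF)[-1]$ onto the complex that defines $H^*_c(U,\cF)$ in \cite{DH1}. Since $H^i(\OO_v,\Gm)=0$ for $i>0$, we get $H^2(Q(J))=H^3_c(U,\Gm)=\Q/\Z$. On $\PP^2(\Gm)$ this identification induces the sum of the local invariants. Fix a chain map $\mathrm{tr}\colon Q(J)\to\Q/\Z[-2]$ inducing it. The cup-product $Q(C)\otimes R(DC)\to Q(J)$ then gives the \emph{duality map}, a chain map functorial in $C$:
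\[
\theta_C\colon Q(C)\to E(C):=\Hom^\bullet\big(R(DC),\Q/\Z[-2]\big).
\]
We have $H^i(E(C))=H^{1-i}(\OS,\widehat C)^*$, and on $\PP^i(C)$ the map $\theta_C$ is the sum of the local pairings.

We also need the derived completion of a complex $M$ of abelian groups. Fix a two-term free resolution $L'_\bullet$ of $\Q$ and a lift $\Z\to L'_0$ of the inclusion. Put
\[
\rho M=\Hom^\bullet(L'_\bullet,M)=\RHom(\Q,M),\qquad M^\wedge=\Cone(\rho M\to M).
\]
We call $M$ \emph{rational} if its cohomology groups are $\Q$-vector spaces, \emph{torsion} if they are torsion groups, and \emph{complete} if $\rho M$ is acyclic.

\begin{lem}\label{rho}
a) The complex $\rho M$ is rational and $M^\wedge$ is complete. If $M$ is rational, then $\rho M\to M$ is a quasi-isomorphism.

b) A complex is complete if and only if its cohomology groups are. Profinite groups and groups of finite exponent are complete. A complete torsion group has finite exponent.

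c) If $H^iM=0$ for $i<a$, the same holds for $\rho M$, and $H^a(\rho M)=\Hom(\Q,H^aM)$. If $H^iM=0$ for $i>b$, the same holds for $M^\wedge$, and $H^b(M^\wedge)=\Ext(\Q/\Z,H^bM)$.

d) We have $M^\wedge\simeq R\varprojlim_n\,(M\otimes^{\mathbf L}\Z/n)$.
\end{lem}

\begin{proof}
The last assertion of b) follows from \cite{Fu}, Corollary 54.4: a torsion group $B$ with $\Ext(\Q,B)=0$ is the sum of a divisible group and a group of finite exponent. The rest is standard. One uses the formula $M^\wedge\simeq\RHom(\Q/\Z[-1],M)$, and the fact that $M$ is the sum of its shifted cohomology groups in the derived category.
\end{proof}

\section{Cohomology of admissible sheaves and of their duals}\label{coh}

A \emph{lattice} is the character sheaf of a $U$-torus. We call \emph{small} the finite flat group schemes over $U$ and, if $p>0$, the sheaves $\Ga$ and $\Ga^D$. Small sheaves have finite exponent.

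\begin{defi}\label{adm}
A sheaf is \emph{of affine type} if it is a finite successive extension of finite flat group schemes, tori and, if $p>0$, copies of $\Ga$. It is \emph{of formal type} if it is a finite successive extension of finite flat group schemes, lattices and, if $p>0$, copies of $\Ga^D$. A sheaf $G$ is \emph{admissible} if it has subsheaves $G_\aff\subset G_\alg\subset G$ such that $G_\aff$ is of affine type, $G_\alg/G_\aff$ is an abelian scheme and $G/G_\alg$ is of formal type. An \emph{admissible complex} is a bounded complex of admissible sheaves, with arbitrary differentials.
\end{defi}

An exact sequence $0\to G'\to G\to G''\to0$ of admissible sheaves is \emph{standard} if $G'$ is of affine type, or of formal type, or equal to $G_\alg$. An additive functor $\Phi$ with values in complexes is \emph{exact} on it if $\Cone(\Phi G'\to\Phi G)\to\Phi G''$ is a quasi-isomorphism, and similarly for contravariant functors.

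\begin{lem}\label{ext}
a) If $G$ is of affine or formal type, then $\sExt^1(G,\Gm)=0$ and $G=G^{DD}$. Cartier duality exchanges the two types.

b) The functor $D$ is exact on standard sequences.
\end{lem}

\begin{proof}
a) By d\'evissage it suffices to treat small sheaves, tori and lattices. For finite flat group schemes and tori see \cite{SGA7}, VIII.3.3.1, and for lattices the claim is clear. The vanishing of $\sExt^1(\Ga,\Gm)$ on $\F_p$-schemes is proved in \cite{Ro}, \S2.2.

For $\Ga^D$ we adapt the argument of Waterhouse \cite{Wa} for finite groups. A character of $\Ga$ is a polynomial. Those of degree $\le n$ form a finite free scheme $Z_n$, whose algebra is dual to the coalgebra of polynomials of degree $\le n$. It is a nilpotent thickening of $Z_0$.

An extension of $\Ga^D$ by $\Gm$ over a ring $S$ defines a line bundle $\mathcal L$ on each $Z_{n,S}$. Let $B_n$ be the dual of the projective $S$-module $H^0(Z_{n,S},\mathcal L)$. Then $B_0=S$, and the maps $B_n\to B_{n+1}$ are split injections. The group law of the extension gives maps $B_m\otimes B_n\to B_{m+n}$, which make $B=\varinjlim B_n$ a faithfully flat commutative $S$-algebra. An algebra map $B\to S'$ is a multiplicative unital section of $\mathcal L$ over $(\Ga^D)_{S'}$, that is, a splitting of the extension over $S'$.

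For the trivial extension $B=S[x]$, whence $\Ga^{DD}=\Ga$. In general $\Spec B$ is therefore an fpqc torsor under $\Ga$. It is of finite presentation by descent, so the extension splits fppf locally.

b) We need the connecting map $\sExt^1(G',\Gm)\to\sExt^2(G'',\Gm)$ to vanish. By a), only the case $G'=G_\alg$ remains. The source is then a quotient of the dual of $G_\alg/G_\aff$, so it is divisible. The target has finite exponent, because lattices have no higher $\sExt$.
\end{proof}

\begin{prop}\label{spread}
Let $\Sigma$ be the set of all places. Let $C$ be a bounded complex of sheaves over $K$ whose terms have the form $G\times L^D$, where $G$ is locally of finite type with finitely generated geometric component group and $L$ is affine of finite type. If $p=0$, assume that $G$ and $L$ do not contain $\Ga$. Then $C$ is the generic fibre of an admissible complex.
\end{prop}

\begin{proof}
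The group $G$ is an extension of a lattice by an algebraic group. The latter has an affine subgroup with proper quotient $H$, and $H$ is an extension of a finite group by an abelian variety (\cite{Br}, Theorems 1 and 2). So $H/{}_nH$ is an abelian variety for a suitable $n$. An affine group is an extension of a unipotent group by a group of multiplicative type, and a unipotent group is a successive extension of subgroups of $\Ga$ (\cite{DG}, IV, \S\S2--3). These filtrations spread out. By Lemma \ref{ext} a), each term of $C$ extends to an admissible sheaf.

It remains to spread out morphisms to such a term $\cF$. The functor $\Hom(-,\cF)$ commutes with the limit over $U$ on group schemes of finite presentation. So do all the $\Ext^i(-,\cF)$ on lattices, hence on duals of groups of multiplicative type. By d\'evissage we are left with a morphism $N^D\to\cF$, where $N$ is unipotent and $p>0$. If $\cF=L^D$, it comes from a morphism $L\to N$, which spreads out. If $\cF=G$, it factors through a finite Frobenius kernel of $G$, since $N^D$ is killed by a power of Frobenius; this reduces us to the previous case.

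Finally, a morphism of admissible sheaves which vanishes generically is zero. Indeed, by d\'evissage, source and target may be taken to be increasing unions of flat separated schemes. So the relation $d^2=0$ persists.
\end{proof}

\begin{lem}\label{torsion}
a) If $G$ is admissible, then $H^i(U,G)$ is torsion for $i\ge1$ and $H^i(U,DG)$ is torsion for $i\ge2$.

b) If $G$ is of affine or formal type, then $H^1(\OS,G)$ and $\PP^1(G)$ have finite exponent.

c) For a standard sequence, the connecting maps $H^0(\OS,G'')\to H^1(\OS,G')$ and $\PP^0(G'')\to\PP^1(G')$ have images of finite exponent.
\end{lem}

\begin{proof}
a) By d\'evissage and restriction-corestriction, we only have to consider the cohomology of $\Gm$, $\Z$ and abelian schemes. For these use the finiteness of $\Pic U$ and \cite{Mi2}, II.2.1, II.2.10 and II.5.1.

b) In the same way we reduce to $\Gm$ and $\Z$, for which the only non zero group is the finite group $\Pic\OS$.

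c) By b) we may assume $G'=G_\alg$. It suffices to show that $\Ext^1_U(G'',G')$ is torsion. By d\'evissage we may take for $G''$ a lattice $Y$. The group is then $H^1(U,\sHom(Y,G'))$, and a) applies.
\end{proof}

There is no non zero morphism from a torus to an abelian scheme, nor from either of these to a lattice. By d\'evissage, every morphism of admissible sheaves therefore has a non zero multiple that respects the subsheaves $G_\aff$ and $G_\alg$. So $G\mapsto G_\alg/G_\aff$ is a functor to the semisimple category of abelian schemes over $U$ up to isogeny. We apply it to an admissible complex $C$ and define $A_j(C)$ as the $j$-th cohomology object of the result.

\begin{lem}\label{devissage}
Let $\Phi$ be an additive functor from admissible sheaves to complexes of abelian groups, exact on standard sequences and acyclic on small sheaves. Let $C$ be an admissible complex.

a) The complex $\Phi(C)$ is rational.

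b) If $\Phi$ is also acyclic on tori and lattices, then
\[
H^i\Phi(C)\cong\bigoplus_j H^{i-j}\Phi(A_j(C)).
\]
\end{lem}

\begin{proof}
a) For a torus or an abelian scheme use $0\to{}_nG\to G\to G\to0$. For a lattice use $0\to Y\to Y\to Y/n\to0$. In each case $n$ acts bijectively on the cohomology of $\Phi$. The general case follows by d\'evissage.

b) Replace the differential $d$ of $C$ by $nd$, with $n>0$. Multiplication by suitable powers of $n$ gives morphisms in both directions between the old and the new complex, whose composites are a power of $n$. By a), the cohomology of $\Phi(C)$ is unchanged. We may thus assume that $C_\aff\subset C_\alg$ are subcomplexes. By hypothesis the maps
\[
\Phi(C)\leftarrow\Phi(C_\alg)\to\Phi(C_\alg/C_\aff)
\]
are quasi-isomorphisms. By semisimplicity there are morphisms in both directions between $C_\alg/C_\aff$ and $\bigoplus_jA_j(C)[-j]$ whose composites are homotopic to a non zero integer. Apply a) again.
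\end{proof}

For the rest of this section let $p>0$. If a ring $S$ has, locally, a finite $p$-basis, then the sequence
\begin{equation}\label{cartier}
0\to\Gm\xrightarrow{p}\Gm\xrightarrow{d\log}Z\Omega^1\xrightarrow{1-\Car}\Omega^1\to0
\end{equation}
is exact on its small \'etale site \cite{AM,Ka}. Here $Z\Omega^1$ is the sheaf of closed forms and $\Car$ is the Cartier operator. Thus $R\Gamma(S,\mu_p)$ is the complex $1-\Car\colon Z\Omega^1_S\to\Omega^1_S$, in degrees $1$ and $2$. Write $[\eta]\in H^2(S,\mu_p)$ for the class of a form $\eta$. For $S=K_v$, Schmid's formula (\cite{Se}, XIV, \S5) gives, up to a sign independent of $v$,
\begin{equation}\label{schmid}
\mathrm{inv}_v[\eta]=\tfrac1p\,\mathrm{Tr}_{\F_v/\F_p}\mathrm{res}_v(\eta),
\end{equation}
where $\F_v$ is the residue field.

For fields and $i\le3$ the next result is due to Rosengarten (\cite{Ro}, Chapter 2). Long complexes require all degrees.

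\begin{prop}\label{gad}
Let $S$ be a regular $\F_p$-algebra which has, locally, a $p$-basis with one element. Then $H^i(S,\Ga^D)=0$ for $i\ne2$. There is an isomorphism $\omega\mapsto\xi_\omega$ from $\Omega^1_S$ to $H^2(S,\Ga^D)$, functorial in $S$, such that $a\cup\xi_\omega=[a\omega]$ in $H^2(S,\mu_p)$ for all $a\in S$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\pi\colon\A^1\to\Spec\F_p$ be the affine line. We claim that $p$ is bijective on $R^q\pi_*\Gm$ for $q\ge1$. Every $\F_p$-algebra has an extension $B$ with surjective Frobenius which is a filtered union of finite free extensions. It suffices to show that $p$ is bijective on $H^q(B[x],\Gm)$ for such $B$. These groups do not change if we divide by the nilradical, so we may assume $B$ perfect. Then $\Car$ is locally nilpotent on $Z\Omega^1_{B[x]}=\Omega^1_{B[x]}=B[x]\,dx$. Hence $R\Gamma(B[x],\mu_p)=0$, which proves the claim.

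Write $\pi_*\Gm=\Gm\times\Lambda$, where $\Lambda$ is the sheaf of polynomials with constant term $1$ whose other coefficients are nilpotent. We obtain
\[
R\Gamma(S[x],\mu_p)\simeq R\Gamma(S,\mu_p)\oplus R\Gamma(S,[\Lambda\xrightarrow{p}\Lambda]).
\]

\emph{Step 2.} Give $x$ and $dx$ weight $1$. The second summand is the part of positive weight. The operator $\Car$ divides weights by $p$ and kills the closed forms of weight prime to $p$. Therefore:
\begin{quote}
$(*)$ if $\zeta\neq0$ is closed and has positive weights, then $\zeta$ and $(1-\Car)\zeta$ have the same component of highest weight, and this component is closed.
\end{quote}
The same holds over $S[x,y]$. By $(*)$ the second summand is concentrated in degree $2$. The groups $H^i(S,\Lambda)$ are $p$-primary torsion. It follows that they vanish for $i\neq2$ and that $H^2(S,\Lambda)$ is $p$-divisible.

Let $F\colon\Lambda\to\Lambda$ raise the coefficients to the $p$-th power. It is an fppf epimorphism with kernel ${}_p\Lambda$, and $p=FV$, where $(Vf)(x)=f(x^p)$. So $F$ is surjective on $H^2(S,\Lambda)$. Consequently $H^i(S,{}_p\Lambda)=0$ for $i\neq2$, and $H^2(S,{}_p\Lambda)$ injects into $H^2(S,\Lambda)$. This injection factors through the second summand, so $H^2(S,{}_p\Lambda)$ injects into $H^2(S[x],\mu_p)$.

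By the Artin--Hasse decomposition, the formal Witt group $\widehat W$ is a direct factor of $\Lambda$, and $\Ga^D=\ker(F|_{\widehat W})$ (\cite{DG}, V, \S\S4--5). Thus $\Ga^D$ is a direct factor of ${}_p\Lambda$. This proves the vanishing. It also shows that $\xi\mapsto x\cup\xi$ embeds $H^2(S,\Ga^D)$ in the positive weight part of $H^2(S[x],\mu_p)$.

\emph{Step 3.} Represent $x\cup\xi$ by a form $\eta$ with weights in $[1,n]$, with $n\ge1$ minimal. Suppose $n\ge2$. The component $\eta_n$ is not closed, since otherwise we could subtract $(1-\Car)\eta_n$. As $\Omega^2_S=0$, we have $d\eta_n=x^{n-1}dx\wedge\omega$ with $0\neq\omega\in\Omega^1_S$. The class of $\eta(x+y)-\eta(x)-\eta(y)$ is zero by bilinearity, so its component of weight $n$ is closed by $(*)$. This means
\[
(x+y)^{n-1}d(x+y)\wedge\omega=(x^{n-1}dx+y^{n-1}dy)\wedge\omega,
\]
which is false because of the term $y^{n-1}dx\wedge\omega$. So $n=1$. Exact forms have trivial class, hence $x\cup\xi=[x\omega]$ for some $\omega\in\Omega^1_S$. By $(*)$ this $\omega$ is unique.

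We have obtained a functorial injection $\iota\colon H^2(S,\Ga^D)\to\Omega^1_S$. Setting $x=a$ gives the formula for $a\cup\xi$. The homotheties of $\Ga$ show that the image of $\iota$ is an $S$-submodule.

\emph{Step 4.} Dualize $0\to\alpha_p\to\Ga\to\Ga\to0$. Since $\alpha_p^D\cong\alpha_p$ and $H^1(S,\Ga^D)=0$, we get a functorial injection $\partial\colon S/S^p\to H^2(S,\Ga^D)$. For $S=\F_p[t]$ write $\iota\partial(t)=f(t)\,dt$, with $f\ne0$. The substitution $t\mapsto t+t^p$ fixes $dt$ and the class of $t$. So $f(t+t^p)=f(t)$, and $f$ is constant. By functoriality the image of $\iota$ contains $dt$ for every $S$ and every $t\in S$. Hence $\iota$ is surjective.
\end{proof}

\section{Duality theorems in fppf cohomology}\label{dual}

We use two facts about a finite flat group scheme $N$ over $U$.

The first is Artin--Mazur--Milne duality (\cite{DH1}, Theorem 1.1): cup-product gives isomorphisms $H^{3-r}_c(U,N)\cong H^r(U,N^D)^*$. For number fields it is stated there for $0\le r\le3$. In the other degrees neither side changes when closed points are removed from $U$, so one may assume the order of $N$ invertible and apply \cite{Mi2}, II.3.3.

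The second is excision (\cite{DH1}, Lemma 2.6 and the proof of Proposition 2.1): cohomology of $N$ with support in a closed point $v$ may be computed over the complete ring $\OO_v$.

\begin{prop}\label{small}
If $G$ is small, then $\theta_G$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let first $G=N$ be finite flat over $U$. We use the standard passage to the limit (compare \cite{Ce,GSc}). For $V\subset U$, let $Q_{U,V}$ be the quotient of $Q_U(N)$ obtained by forgetting the factors $\Gamma(\OO_v,N)$ with $v\in V$. By excision, $Q_{U,V}\to Q_{V,V}=R\Gamma_c(V,N)[1]$ is a quasi-isomorphism. Hence
\[
H^i(Q_{U,V})\cong H^{2-i}(V,N^D)^*.
\]
For $V'\subset V$, the projection $Q_{U,V'}\to Q_{U,V}$ is dual to restriction, because both pairings with a class over $V$ can be computed in $Q_{V,V'}$.

Now $Q_U(N)=\varprojlim_VQ_{U,V}$ is a countable limit with surjective transition maps. Moreover $\varprojlim^1_V H^j(V,N^D)^*=0$, since $\Q/\Z$ is injective. Thus $H^i(Q_U(N))\cong H^{2-i}(\OS,N^D)^*$. Take the direct limit over $U$.

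Let now $p>0$, and let $\A_\Sigma$ be the restricted product of the $K_v$ for $v\in\Sigma$. By Proposition \ref{gad} and \eqref{schmid}, the maps $\theta_{\Ga}$ and $\theta_{\Ga^D}$ are, up to shift and sign, the maps
\[
\A_\Sigma/\OS\to(\Omega^1_{\OS})^*,\qquad(\A_\Sigma/\OS)\otimes_{\OS}\Omega^1_{\OS}\to\Hom(\OS,\Q/\Z)
\]
given by the sum of the residues. Let $\mathfrak d$ run over the effective divisors supported on $\Sigma$. The sources are $\varprojlim H^1(X,\OO(-\mathfrak d))$ and $\varprojlim H^1(X,\Omega^1(-\mathfrak d))$. Both maps are therefore bijective by Serre duality.
\end{proof}

\begin{theo}\label{modn}
For every admissible complex $C$, the cone of $\theta_C$ is rational. Equivalently, $\theta_C\otimes^{\mathbf L}\Z/n$ is a quasi-isomorphism for every $n\geq1$.
\end{theo}

\begin{proof}
The functors $Q$ and $E$ are exact on standard sequences, the second by Lemma \ref{ext} b). Apply Proposition \ref{small} and Lemma \ref{devissage} a).
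\end{proof}

\section{Poitou--Tate exact sequences}\label{PT}

For an admissible \emph{sheaf} $G$, put
\[
R_\wedge(G)=\Cone\big(\rho\,\tau_{\le0}R(G)\to R(G)\big),
\]
and define $P_\wedge(G)$ and $E_\wedge(G)$ in the same way. The exact triangle
\[
G(\OS)^\wedge\to R_\wedge(G)\to\tau_{\ge1}R(G)\to G(\OS)^\wedge[1]
\]
shows that this completes the group of sections and leaves the higher cohomology alone. These are additive functors of $G$, and we extend them to complexes by totalization. Set
\[
H^i_\wedge(\OS,C)=H^i(R_\wedge(C)),\qquad\PP^i_\wedge(C)=H^i(P_\wedge(C)),
\]
and $Q_\wedge=\Cone(R_\wedge\to P_\wedge)$.

By Lemma \ref{torsion} a), the groups $H^iE(G)$ with $i\le0$ are profinite. So $E\to E_\wedge$ is a quasi-isomorphism. The subcomplex
\[
Z(G)=\Cone\big(\tau_{\le0}R(G)\to\tau_{\le0}P(G)\big)\subset Q(G)
\]
is zero in positive degrees, so $\theta_G$ maps it into $\tau_{\le0}E(G)$. Since $Q_\wedge=\Cone(\rho Z\to Q)$, the map $\theta$ extends to a functorial chain map
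\[
\theta_\wedge\colon Q_\wedge(C)\to E_\wedge(C)\simeq E(C).
\]
Let $\Delta(C)$ be its cone.

\begin{lem}\label{delta}
The functor $\Delta$ is exact on standard sequences and acyclic on small sheaves. In particular $\Delta(C)$ is rational.
\end{lem}

\begin{proof}
The failure of $\tau_{\le0}R$ and $\tau_{\le0}P$ to be exact on a standard sequence is measured by the images in Lemma \ref{torsion} c), and $\rho$ kills these. So $\rho Z$ is exact, as are $Q$ and $E$. If $G$ is small, then $\rho Z(G)$ is acyclic and Proposition \ref{small} applies. The last assertion is Lemma \ref{devissage} a).
\end{proof}

\begin{prop}\label{defect}
a) If $G$ is a torus or a lattice, then $\Delta(G)$ is acyclic.

b) If $A$ is an abelian scheme, then
\[
H^{-1}\Delta(A)=\Hom(\Q,\Sha(A)),\qquad H^0\Delta(A)=\Sha(A^t)^*\otimes\Q,
\]
and the other cohomology groups vanish.
\end{prop}

\begin{proof}
For every $G$ there is an exact triangle $\Delta'\to\Delta(G)\to\Delta''\to\Delta'[1]$, where
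\[
\Delta'=\Cone\big(Z(G)\to\tau_{\le0}E(G)\big)^\wedge,\qquad
\Delta''=\Cone\big(Q(G)/Z(G)\to\tau_{\ge1}E(G)\big).
\]
Since $Q/Z=\Cone(\tau_{\ge1}R\to\tau_{\ge1}P)$, the complex $\Delta''$ has no cohomology in degrees $<-1$, and
\[
H^{-1}\Delta''=\Sha^1_\Sigma(G):=\ker\big(H^1(\OS,G)\to\PP^1(G)\big).
\]
As $\Delta(G)$ is rational and $\Delta'$ is complete, we have $\Delta(G)\simeq\rho\Delta''$. Lemma \ref{rho} c) gives
\begin{equation}\label{low}
H^i\Delta(G)=0\quad(i<-1),\qquad H^{-1}\Delta(G)=\Hom(\Q,\Sha^1_\Sigma(G)).
\end{equation}
If moreover $\Delta''$ is torsion, then $\Delta(G)\simeq\Delta'\otimes\Q$, and the same lemma gives
\begin{equation}\label{high}
H^i\Delta(G)=0\quad(i>0),\qquad H^0\Delta(G)=\Ext(\Q/\Z,c(G))\otimes\Q,
\end{equation}
where $c(G)=\coker\big(\PP^0(G)\to H^2(\OS,DG)^*\big)$. Note that $\Ext(\Q/\Z,-)$ is right exact, kills divisible groups and is the identity on profinite groups.

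a) Choose a connected finite \'etale cover $f\colon U'\to U$ splitting $G$. The composite $G\to f_*f^*G\to G$ is multiplication by $\deg f$. By rationality it suffices to treat $f_*f^*G$. By Shapiro's lemma, and since corestriction preserves local invariants, we may replace $K$ by a finite extension and assume $G=\Gm$ or $G=\Z$.

Let $G=\Gm$. The complexes $\tau_{\ge1}R$, $\tau_{\ge1}P$ and $\tau_{\ge1}E\simeq\Q/\Z[-2]$ are torsion, hence so is $\Delta''$. The group $\Sha^1_\Sigma(\Gm)=\Pic\OS$ is finite. The map defining $c(\Gm)$ is the reciprocity map from the ideles at $\Sigma$ to $\pi_1(\Spec\OS)^{\rm ab}$. By class field theory its cokernel is finite if $p=0$, and is an extension of $\widehat\Z/\Z$ by a finite group if $p>0$. So all the groups in \eqref{low} and \eqref{high} vanish.

Let $G=\Z$. Modulo torsion groups, the map $Q/Z\to\tau_{\ge1}E$ is concentrated in degree $2$, where it is
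\[
\prod_{v\in U\cap\Sigma}H^2(\OO_v,\Z)=\Big(\bigoplus_{v\in U\cap\Sigma}\Z\Big)^*\longrightarrow(\OS^\times)^* .
\]
This is, up to sign, the dual of the divisor map. That map has finitely generated kernel $\OO(U)^\times$ and finite cokernel, so $\Delta''$ is torsion. We have $H^1(\OS,\Z)=0$. Finally $\Br\OS$ injects into $\bigoplus_{v\in\Sigma}\Br K_v$. So $c(\Z)$ is a quotient of a product of copies of $\widehat\Z/\Z$, and is divisible. Again all the groups vanish.

b) For $i\ge1$ we have $\PP^i(A)=\bigoplus_{v\in\Sigma}H^i(K_v,A)$, since $H^i(\OO_v,A)=0$. The complex $\tau_{\ge1}E(A)\simeq A^t(K)^*[-1]$ is torsion by the Mordell--Weil theorem. So $\Delta''$ is torsion. By \cite{Mi2}, II.5.5, we have $\Sha^1_\Sigma(A)=\Sha(A)$, and likewise for $A^t$. Local duality (\cite{Mi2}, I.3.4, I.3.7 and III.7.8) identifies $\PP^0(A)=\prod_{v\in\Sigma}H^0(K_v,A)$ with $\PP^1(A^t)^*$. Hence $c(A)=\Sha(A^t)^*$, which is profinite. Now apply \eqref{low} and \eqref{high}.
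\end{proof}

\begin{theo}[Poitou--Tate I]\label{ptI}
Let $C$ be an admissible complex and $A_j=A_j(C)$. Then
\[
H^i\Delta(C)\cong\Hom(\Q,\Sha(A_{i+1}))\oplus\big(\Sha(A_i^t)^*\otimes\Q\big).
\]
The map $\theta_\wedge$ is a quasi-isomorphism if and only if all the $\Sha(A_j)$ are finite. In that case it yields the long exact sequence of Theorem \ref{A}.
\end{theo}

\begin{proof}
The formula follows from Lemma \ref{delta}, Proposition \ref{defect} and Lemma \ref{devissage} b).

The group ${}_n\Sha(A)$ is finite for every $n$ (\cite{Mi2}, I, \S6, and \cite{Mi1}). So $\Sha(A)$ is finite if and only if it has finite exponent, and this condition is invariant under isogeny. If it holds for all $A_j$, then $\Delta(C)$ is acyclic. Conversely, if $\Delta(C)$ is acyclic, then each profinite group $\Sha(A_j^t)^*$ is torsion. By Baire's theorem it has finite exponent, so $\Sha(A_j)$ is finite.

The long exact sequence is the one attached to $R_\wedge(C)\to P_\wedge(C)\to Q_\wedge(C)\simeq E(C)$.
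\end{proof}

\begin{theo}[Poitou--Tate I$'$]\label{ptIbis}
Let $p>0$, let $\Sigma$ be the set of all places, and let $C=[G_1\to G_2]$ be a complex of affine algebraic $K$-groups in degrees $-1$ and $0$. Then the sequence of Theorem \ref{ptI} is the twelve-term sequence of Theorem \ref{B}.
\end{theo}

\begin{proof}
Let $M$ and $N$ be the kernel and cokernel of $G_1\to G_2$. Choose $U$ so that $G_1$, $G_2$, $M$, $N$, the image and their maximal tori extend to sheaves of affine type, with the same exact sequences. Theorem \ref{ptI} applies with all $A_j=0$.

A sheaf of affine or formal type has no cohomology over $K$ in degrees $\ge3$. This is classical for finite groups, tori, lattices and $\Ga$, and is Proposition \ref{gad} for $\Ga^D$. So $H^3(K,C)=H^3(K,\widehat C)=0$, which gives the two zeros.

For $v\in U$, sheaves of affine type have no cohomology over $\OO_v$ in degrees $\ge2$. Thus $H^{-1}(\OO_v,C)=M(\OO_v)$, $H^1(\OO_v,C)=H^1(\OO_v,N)$, $H^2(\OO_v,C)=0$, and there is an exact sequence
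\begin{equation}\label{hzero}
0\to H^1(\OO_v,M)\to H^0(\OO_v,C)\to N(\OO_v)\to0.
\end{equation}
For an affine algebraic group $G$, the map $H^1(\OO_v,G)\to H^1(K_v,G)$ is injective for almost all $v$ (\cite{Ro}, \S1.2). After shrinking $U$, all the maps $H^i(\OO_v,C)\to H^i(K_v,C)$ are therefore injective. So $\PP^i(C)$ is the restricted product, and it is the direct sum for $i=2$.

The inclusion of $[G_1(K)\to G_2(K)]$ in $\tau_{\le0}R(C)$ has as cone a subgroup of $H^1(K,G_1)$, which has finite exponent. So $\rho$ turns this inclusion into a quasi-isomorphism, and we get an exact triangle
\[
(\tau_{\le0}R(C))^\wedge\to R_\wedge(C)\to\tau_{\ge1}R(C)\to(\tau_{\le0}R(C))^\wedge[1].
\]
The same holds for $P$. Hence $H^i_\wedge=H^i$ and $\PP^i_\wedge=\PP^i$ for $i\ge1$. It remains to show that $B^\wedge\simeq B_\wedge$ when $B$ is $H^i(K,C)$ or $\PP^i(C)$, with $i\in\{-1,0\}$.

Call $B$ \emph{tame} if $R\varprojlim_n{}_nB=0$. By Lemma \ref{rho} d), this implies $B^\wedge\simeq B_\wedge$. A product of tame groups is tame. If $B'\subset B$ is tame and the torsion of $B/B'$ has finite exponent, then $B$ is tame, because $({}_nB')$ and $({}_nB)$ are pro-isomorphic.

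Over $K$ or $K_v$, the group $H^1(-,M)$ and the torsion in the groups of points of $M$ and $N$ have finite exponent. So $H^i(K,C)$, $H^i(K_v,C)$ and $H^i(\OO_v,C)$ have torsion of finite exponent, and are tame. In particular the subgroup $\prod_{v\in U}H^i(\OO_v,C)$ of $\PP^i(C)$ is tame. To conclude we bound, independently of $v\in U$, the exponent of the torsion of $H^i(K_v,C)/H^i(\OO_v,C)$.

Let $G$ be $M$ or $N$, with maximal torus $T$. The group $T(K_v)/T(\OO_v)$ is torsion-free. It embeds in $G(K_v)/G(\OO_v)$ with cokernel killed by the exponent of $G/T$. This settles $i=-1$. For $i=0$, by \eqref{hzero} the kernel of
\[
H^0(K_v,C)/H^0(\OO_v,C)\to N(K_v)/N(\OO_v)
\]
is a quotient of $H^1(K_v,M)$. Its exponent is bounded independently of $v$ by Lemma \ref{torsion} b).
\end{proof}

\begin{rema}
The complex $[G_2^D\to G_1^D]$ is itself admissible, with dual $C$. So Theorem \ref{ptI} also gives an unconditional sequence with the roles of $C$ and $\widehat C$ exchanged.
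\end{rema}

\begin{rema}\label{vector}
Let $p=0$ and let $\Sigma$ be the set of all places. In a complex $C$ of algebraic $K$-groups, the maximal vector subgroups form a subcomplex $C'$. The complexes $R(\Ga)$ and $P(\Ga)$ are rational and concentrated in degree $0$. So passing to $C/C'$ changes neither $R_\wedge$ nor $P_\wedge$, up to quasi-isomorphism. It does not change $H^*(K,\widehat C)$ either, since $\Hom(\Ga,\Gm)$ and $\Ext^1(\Ga,\Gm)$ vanish over an algebraic closure of $K$. Theorem \ref{A} therefore holds for every bounded complex of commutative algebraic groups over every global field.
\end{rema}

\section{Poitou--Tate duality in Weil cohomology}\label{weil}

Let $p>0$. Let $k$ be the constant field of $K$, and let $W\cong\Z$ be the group generated by the Frobenius automorphism $\phi$ of $\bar k$. Put $\bar X=X_{\bar k}$, $\bar U=U_{\bar k}$, $\bar K=K\bar k$, $\bar\OO_v=\OO_v\widehat\otimes_k\bar k$ and $\bar K_v=K_v\otimes_{\OO_v}\bar\OO_v$. Thus $\bar\OO_v$ is the product of the complete local rings of $\bar X$ above $v$.

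Using these schemes in place of $U$, $\OO_v$, $K_v$ in section \ref{adelic}, we obtain complexes of $W$-modules $\bar R$, $\bar P$, $\bar Q$. Let $R_W$, $P_W$, $Q_W$ be their standard cochain complexes for $W$. The complex $R_W(C)$ is the $R\Gamma_W(\OS,C)$ of Theorem \ref{C}. There are natural maps $R\to R_W$, $P\to P_W$ and $Q\to Q_W$, compatible with cup-products.

For any complex $M$ of $W$-modules, $R\Gamma(W,M)\simeq\Cone(1-\phi)[-1]$. Cup-product and $H^1(W,\Z)=\Z$ give
\begin{equation}\label{circle}
R\Gamma\big(W,\RHom(M,\Z)\big)\simeq\RHom\big(R\Gamma(W,M),\Z[-1]\big).
\end{equation}

\begin{lem}\label{excision}
Let $\cG$ be $\Gm$, or the N\'eron model over $X$ of an abelian variety. There is an exact triangle of complexes of $W$-modules
\[
R\Gamma(\bar X,\cG)\to\prod_{v\in\Sigma}\cG(\bar\OO_v)\to\bar Q(\cG)\xrightarrow{\ s\ }R\Gamma(\bar X,\cG)[1],
\]
compatible with cup-products by classes on $\bar X$.
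\end{lem}

\begin{proof}
Define $\bar Q_X(\cG)$ by the formula for $\bar Q_U$ with $U=X$. It sits in such a triangle, because $\cG$ is smooth and so has no higher cohomology over $\bar\OO_v$.

To see that $\bar Q_X\to\bar Q_U$ is a quasi-isomorphism, we need cohomology with support in a point of $\bar X$ to be the same over the henselization and over the completion. In both cases, the quotient of the group of rational points by the group of integral points is $\Z$ for $\Gm$ and $0$ for a N\'eron model. The higher cohomology groups of the two fraction fields agree by \cite{GGM}, Proposition 3.5.3.
\end{proof}

The complex $\bar Q(\Gm)$ is concentrated in degree $0$. Composing $s$ with the degree on $\Pic\bar X$ gives a surjection $\bar Q(\Gm)\to\Z$, and hence a trace
\[
\mathrm{tr}_W\colon Q_W(J)\to R\Gamma(W,\Z)\to\Z[-1],
\]
which is surjective on $H^1$. Represent it by a chain map to $[\Q\to\Q/\Z][-1]$. As in section \ref{adelic}, we get a functorial chain map
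\[
\theta_W\colon Q_W(C)\to\RHom\big(R_W(DC),\Z[-1]\big)=\RHom\big(R_W(\widehat C),\Z\big).
\]
Let $\Delta_W(C)$ be its cone. By Lemma \ref{ext} b), $\Delta_W$ is exact on standard sequences. By \eqref{circle}, $\theta_W$ is obtained by applying $R\Gamma(W,-)$ to the map
\[
\bar\theta\colon\bar Q(C)\to\RHom(\bar R(DC),\Z)
\]
defined by cup-product and the degree.

\begin{lem}\label{compare}
Let $G$ be small. Then $R(G)\to R_W(G)$ and $P(G)\to P_W(G)$ are quasi-isomorphisms, and $\Delta_W(G)$ is acyclic.
\end{lem}

\begin{proof}
On discrete torsion modules, $W$ and $\mathrm{Gal}(\bar k/k)$ have the same cohomology. With Hochschild--Serre, this proves the assertion for $R$.

For $P$ we must show that $R\Gamma(S,G)\simeq R\Gamma(W,R\Gamma(\bar S,G))$ for $S=K_v$ and for almost all $S=\OO_v$. A finite group scheme over such an $S$ is a successive extension of \'etale groups, forms of $\mu_p^r$ and copies of $\alpha_p$. For \'etale groups the argument for $R$ applies, since completion does not change the Galois group of a henselian field. The sequence
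\[
0\to S\to\bar S\xrightarrow{1-\phi}\bar S\to0
\]
is exact, so the assertion holds for vector bundles. This gives it for $\Ga$ and $\alpha_p$, for $\Ga^D$ by Proposition \ref{gad}, and for forms of $\mu_p^r$ by twisting \eqref{cartier}.

We now compare the traces. We have $H^2Q(\Gm)=\Q/\Z$, and $H^1Q(\Gm)=0$ by the Brauer--Hasse--Noether theorem. So the restriction of $\mathrm{tr}_W$ to $Q(\Gm)$ is the composite
\[
Q(\Gm)\xrightarrow{\mathrm{tr}}\Q/\Z[-2]\xrightarrow{u}\Q/\Z[-2]\to\Z[-1]
\]
for some $u\in\widehat\Z$, the last map being the Bockstein. By the case $G=\mu_n$, the map $Q(\Gm)\to Q_W(\Gm)$ is a quasi-isomorphism modulo $n$. Since $\mathrm{tr}_W$ is surjective on $H^1$, the element $u$ is a unit modulo every $n$.

Finally, let $G$ be small. Then $DG\simeq G^D$ is small too, and the cohomology of $R(DG)$ has finite exponent. So the Bockstein identifies $\theta_W$ with $u\,\theta_G$. Apply Proposition \ref{small}.
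\end{proof}

By Lemma \ref{devissage} a), the complex $\Delta_W(C)$ is always rational.

Call a $W$-module \emph{negligible} if it is killed by $f(\phi)$ for some $f\in\Z[t,t^{-1}]$ with $f(1)\ne0$. Its $W$-cohomology is then killed by $f(1)$. Negligible modules are stable under subquotients, extensions, $\Hom(-,\Z)$ and $\Ext(-,\Z)$. Finite modules, $\bar k^\times$ and the groups of $\bar k$-points of abelian varieties over $k$ are negligible.

\begin{prop}\label{wdefect}
a) If $G$ is a torus or a lattice, then $\Delta_W(G)$ is acyclic.

b) If $A$ is an abelian scheme, then $\Delta_W(A)$ is acyclic if and only if $\Sha(A)$ is finite.
\end{prop}

\begin{proof}
As in Proposition \ref{defect}, Shapiro's lemma reduces a) to $G=\Z$ and $G=\Gm$. If the constant field grows, it is applied to $W$ as well.

\emph{The case $G=\Z$.} Let $\mathrm{Div}^0$ be the free group of divisors of degree $0$ on $\bar X$ supported on the set $\bar\Sigma$ of points above $\Sigma$. Then $H^0\bar Q(\Z)=\Z^{\bar\Sigma}/\Z=\Hom(\mathrm{Div}^0,\Z)$, and the other cohomology groups of $\bar Q(\Z)$ are torsion and lie in positive degrees. Put $\bar\OO_\Sigma=\OS\otimes_k\bar k$. The composite
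\[
\Hom(\mathrm{Div}^0,\Z)\to\bar Q(\Z)\xrightarrow{\bar\theta}\RHom(\bar R(\Gm),\Z)\to\RHom(\bar\OO_\Sigma^\times,\Z)
\]
is, up to sign, the dual of the divisor map $\bar\OO_\Sigma^\times\to\mathrm{Div}^0$. That map has kernel $\bar k^\times$, and its cokernel is a submodule of $\Pic^0\bar X$. The only higher cohomology group of $\bar R(\Gm)$ is $\Pic\bar\OO_\Sigma$, a quotient of $\Pic^0\bar X$.

So the cones of the composite and of the last map have negligible cohomology, while the cone of the first map is torsion. Hence $\Delta_W(\Z)$ is torsion. Being rational, it is acyclic.

\emph{The cases $G=\Gm$ and $G=A$.} For $G=\Gm$ put $\cG=\Gm$ and $M=\Z$. For $G=A$ let $\cG=\cA$ be the N\'eron model, let $\cB$ be the identity component of the N\'eron model of $A^t$, and put $M=\cB(\bar X)[-1]$. The Poincar\'e biextension extends to $\cA\times\cB$ (\cite{SGA7}, VIII.7.1 and IX.1.4). So in both cases cup-product on $\bar X$ and the degree define a map $h$ making the following square commute:
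\[
\begin{CD}
\bar Q(G) @>{\bar\theta}>> \RHom(\bar R(DG),\Z)\\
@V{s}VV @VV{r}V\\
R\Gamma(\bar X,\cG)[1] @>{h}>> \RHom(M,\Z).
\end{CD}
\]

Both vertical maps become quasi-isomorphisms under $\rho R\Gamma(W,-)$. For $r$, this is because $M\to\bar R(DG)$ has torsion cone and $\rho\RHom(-,\Z)=\RHom(-\otimes\Q,\Z)$. For $s$, use Lemma \ref{excision}: the group $H^0(W,\cG(\bar\OO_v))=\cG(\OO_v)$ is profinite, and $H^1(W,\cG(\bar\OO_v))$ is finite by Lang's theorem and successive approximation. Since $\Delta_W(G)$ is rational, we obtain
\[
\Delta_W(G)\simeq\rho R\Gamma(W,\Cone h).
\]
For $G=\Gm$ the map $h$ is the degree. Its cone has cohomology groups $\bar k^\times$ and $\Pic^0\bar X$, which are negligible. This proves a).

For $G=A$, the restriction of $h$ to $A(\bar K)[1]$ is given by the pairing
\[
A(\bar K)\times\cB(\bar X)\to\Pic\bar X\xrightarrow{\deg}\Z.
\]
Up to normalization this is the N\'eron--Tate height pairing (\cite{MB}, III.3), which is non degenerate modulo torsion. By the Lang--N\'eron theorem both groups are finitely generated modulo torsion, and their torsion subgroups are negligible. So the cone of this restriction has negligible cohomology. It follows that
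\[
\Delta_W(A)\simeq\rho\,\Xi[2],\qquad\text{where}\quad\Xi=R\Gamma\big(W,\tau_{\ge1}R\Gamma(\bar X,\cA)\big).
\]
The complex $\Xi$ is torsion, and $H^i\Xi$ is a quotient of the Weil-\'etale group $H^i_W(X,\cA)$.

If $\Sha(A)$ is finite, then the groups $H^i_W(X,\cA)$ are finitely generated (\cite{GS1}, Theorem 1.1). So the $H^i\Xi$ are finite and $\rho\,\Xi$ is acyclic.

Conversely, suppose that $\rho\,\Xi$ is acyclic. By Lemma \ref{rho} b), the group $H^1\Xi=H^1(\bar X,\cA)^W$ has finite exponent. The kernel of $H^1(X,\cA)\to H^1\Xi$ is $H^1(k,A(\bar K))$. This is a torsion subgroup of $H^1(W,A(\bar K))$, so it has finite exponent by Lang--N\'eron. Therefore $\Sha(A)\subset H^1(X,\cA)$ has finite exponent, and is finite.
\end{proof}

\begin{theo}[Poitou--Tate II]\label{ptII}
Let $p>0$ and let $C$ be an admissible complex. The map
\[
\theta_W\colon\Cone\big(R_W(C)\to P_W(C)\big)\to\RHom\big(R_W(\widehat C),\Z\big)
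\]
is a quasi-isomorphism if and only if all the groups $\Sha(A_j(C))$ are finite.
\end{theo}

\begin{proof}
By Lemma \ref{compare} and Proposition \ref{wdefect} a), Lemma \ref{devissage} b) applies to $\Delta_W$. So $\Delta_W(C)$ is acyclic if and only if every $\Delta_W(A_j(C))$ is. Conclude by Proposition \ref{wdefect} b).
\end{proof}

\begin{rema}
Write $H^i_W(C)=H^i(R_W(C))$. The third term in degree $i$ of the resulting long exact sequence is an extension of $\Hom(H^{-i}_W(\widehat C),\Z)$ by $\Ext(H^{1-i}_W(\widehat C),\Z)$. For $C=\Gm$ and $\OS=K$, this term in degree $0$ is the idele class group itself, whereas Theorem \ref{B} has its profinite completion.
\end{rema}

\end{document}
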